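\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\OO}{\mathcal{O}}

\title{An elementary construction of exact sequences\\
of semistable vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $r,s\ge 1$ and $a,b$ be integers satisfying $as\le br$. We give a short
proof that every smooth projective curve of positive genus carries an exact
sequence
\[ 0\to H\to E\to Q\to 0 \]
whose three terms are semistable vector bundles, $H$ of rank $r$ and degree
$a$, and $Q$ of rank $s$ and degree $b$. Ballico and Russo obtained this for
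elliptic, bielliptic and general curves. The proof consists of one induction
on the rank and the choice of a general block triangular matrix. It is the
same in every positive genus and in every characteristic.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification 14H60.}}

\section*{Introduction}

Throughout, $X$ is a connected smooth projective curve of genus $g\ge 1$,
defined over an algebraically closed field $k$ of any characteristic. The
slope of a nonzero vector bundle $E$ is $\mu(E)=\deg(E)/\rk(E)$, and $E$ is
semistable when no nonzero subsheaf has larger slope. A subbundle is a
subsheaf with locally free quotient. We ask which ranks and degrees occur in
exact sequences
\begin{equation}\label{ext}
0\to H\to E\to Q\to 0
\end{equation}
of semistable bundles. The semistability of $E$ forces $\mu(H)\le\mu(Q)$.

Ballico and Russo \cite[Theorems 0.1--0.3]{BR} showed that there is no other
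restriction on a complex curve which is elliptic, bielliptic or general. They
used Atiyah's classification, double covers and specialization of the curve.
Teixidor i Bigas \cite{T} treated the general curve by means of reducible
curves. For $g\ge 2$ and $\mu(H)<\mu(Q)$ the three bundles can even be taken
stable. This is Lange's conjecture, proved for every curve in \cite{B,RT}; we
do not reprove that refinement. The shortest earlier argument we know for all
slopes is that of Russo and Teixidor i Bigas \cite{RT}. It needs $g\ge 2$, and
it uses Lange's bound on the subbundles of a generic stable bundle and, in a
borderline case, Hirschowitz's theorem on generic tensor products. More recent
proofs by deformation theory cover genus one (\cite[Theorem 6.1]{Rah},
\cite[Corollary 3.5]{W}) and, granting Hirschowitz's theorem, the range
$\mu(Q)-\mu(H)\ge g-1$ \cite[Corollary 2.4]{GL}.

We prove the two statements below. The second contains the three theorems of
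\cite{BR}.

\begin{thm}\label{max}
Let $n\ge 1$ and let $L$ be a line bundle of degree $d$ on $X$. There is a
semistable vector bundle of rank $n$ and determinant $L$ which has, for each
$r=1,\dots,n$, a subbundle of rank $r$ and degree $\lfloor rd/n\rfloor$.
\end{thm}

\begin{thm}\label{main}
Let $r,s\ge 1$ and $a,b$ be integers with $as\le br$. Then $X$ carries an
exact sequence \eqref{ext} of semistable vector bundles in which $H$ has rank
$r$ and degree $a$, and $Q$ has rank $s$ and degree $b$.
\end{thm}

We use only the Riemann--Roch theorem, Serre's theorems on high twists of a
coherent sheaf, and the openness of semistability. No moduli space appears,
and even the existence of semistable bundles is proved along the way.

The plan of settling the largest possible $a$ first and then deforming is that
of \cite{RT}. Viewing nonsaturated subsheaves as limits of subbundles is
familiar from Laumon's work \cite{L}. Theorem \ref{max} comes from combining
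two known ideas. The first is that a nonsplit extension of stable bundles is
stable when their ranks and degrees satisfy $n_1d_2-n_2d_1=1$, the index $1$
referring to the subbundle (see \cite{Ram} and, for surfaces,
\cite[Lemma 2.1]{Y} and \cite[\S 2.3]{GL}). The second is the standard
factorization of the Christoffel word, which encodes the sequence
$\lfloor rd/n\rfloor$ (see \cite{BL}; it is applied to stability in another
category in \cite[\S 4]{Z}). What we need of these ideas is proved below.

Section 1 contains two general facts and the deduction of Theorem \ref{main}
from Theorem \ref{max}. Section 2 contains the proof of Theorem \ref{max}.

\section{General remarks}

Fix an ample line bundle $\OO(1)$ on $X$. The fibre of a coherent sheaf $F$ at
a closed point $x$ is $F|_x=F\otimes k(x)$. Since $X$ is smooth, every
coherent sheaf has a rank, a degree and a determinant. In short exact
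sequences the first two are additive and the third is multiplicative.

\begin{remark}\label{open}
Openness of semistability is the following statement
\cite[Proposition 2.3.1]{HL}: if $T$ is a variety and $\mathcal E$ is a vector
bundle on $X\times T$, then the points $t\in T$ for which
$\mathcal E|_{X\times\{t\}}$ is semistable form an open set.

Let $A$ and $B$ be vector bundles on $X$ with $\rk(A)<\rk(B)$. Call a map
$\varphi:A\to B$ \emph{good} if it is injective and its cokernel is a
semistable vector bundle. The good maps form a Zariski open subset of the
vector space $\Hom(A,B)$. Indeed, $\varphi$ is injective with locally free
cokernel exactly when it is injective on every fibre. As $X$ is complete, this
condition defines an open set $T\subset\Hom(A,B)$. On $X\times T$ the cokernel
of the tautological map is a vector bundle, and the statement above applies
to it.
\end{remark}

The next lemma is classical for vector bundles (compare
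\cite[Remark 1.1]{BR}). We need to allow some torsion.

\begin{lemma}\label{res}
Let $F$ be a coherent sheaf of rank $m\ge 1$ on $X$ whose fibres all have
dimension at most $m+1$. For every sufficiently large $t$ there is an exact
sequence
\[
0\to \det(F)^{-1}\otimes\OO(-(m+1)t)\to \OO(-t)^{\oplus(m+1)}\to F\to 0 .
\]
\end{lemma}

\begin{proof}
Take $t$ so large that $F(t)$ is globally generated. Put
$B=\OO(-t)^{\oplus(m+1)}$ and $W=\Hom(B,F)$. For each $x\in X$ the linear map
$W\to\Hom(B|_x,F|_x)$ is onto. Hence the closed set $Z_x\subset W$ of maps
which are not surjective on the fibre at $x$ has codimension $2$ if
$\dim F|_x=m$, and codimension $1$ if $\dim F|_x=m+1$.

The first case holds on the open set $U\subset X$ where $F$ is locally free,
so the closed subset $\{(x,u): u\in Z_x\}$ of $U\times W$ has dimension at
most $\dim W-1$. The second case occurs at only finitely many points.
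Therefore some $u\in W$ lies in no $Z_x$, and $u$ is surjective by Nakayama's
lemma. Its kernel is torsion free of rank one, so it is the line bundle
$\det(B)\otimes\det(F)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{max}]
Put $n=r+s$ and $d=a+b$. The hypothesis $as\le br$ is equivalent to
$a\le\lfloor rd/n\rfloor$. So Theorem \ref{max} gives a semistable bundle
$E_0$ of rank $n$ and degree $d$ with a subbundle $S$ of rank $r$ and degree
at least $a$. Let $D$ be a sum of $\deg(S)-a$ distinct points (possibly
$D=0$), let $H_0$ be the kernel of a surjection $S\to\OO_D$, and put
$Q_0=E_0/H_0$. Then $H_0$ is a vector bundle of rank $r$ and degree $a$. The
sheaf $Q_0$ has rank $s$ and degree $b$. It is an extension of the vector
bundle $E_0/S$ by $\OO_D$, so its fibres have dimension at most $s+1$.

By Theorem \ref{max} again, there are semistable bundles $H_1$ and $Q_1$ with
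the same ranks and determinants as $H_0$ and $Q_0$ respectively. Lemma
\ref{res} gives exact sequences
\[
0\to A\xrightarrow{\alpha_i}B\xrightarrow{p_i}H_i\to 0,\qquad
0\to A'\xrightarrow{\beta_i}B'\xrightarrow{q_i}Q_i\to 0\qquad (i=0,1)
\]
in which the vector bundles $A,B,A',B'$ do not depend on $i$. We choose the
sequences for $H_0$ and $H_1$ first. For $Q_0$ and $Q_1$ we then take the
integer $t$ of the lemma so large that, by Serre vanishing,
\begin{equation}\label{van}
\Ext^1(B',H_0)=0\qquad\text{and}\qquad\Ext^1(A',A)=0 .
\end{equation}
Let $V$ be the vector space of all block triangular maps
\[
\varphi=\begin{pmatrix}\alpha&\gamma\\ 0&\beta\end{pmatrix}:
A\oplus A'\to B\oplus B' .
\]
By Remark \ref{open}, each of the three conditions
\[
\alpha\text{ is good},\qquad \beta\text{ is good},\qquad
\varphi\text{ is good}
\]
defines an open subset of $V$. The first two are nonempty, because $\alpha_1$
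and $\beta_1$ are good.

To see that the third is nonempty, use the first vanishing in \eqref{van} to
lift $q_0$ to a map $q:B'\to E_0$. Then $q\beta_0$ takes values in $H_0$. By
the second vanishing there is $\gamma_0:A'\to B$ with $p_0\gamma_0=-q\beta_0$.
If $\varphi_0\in V$ has entries $\alpha_0,\beta_0,\gamma_0$, we obtain a
complex
\[
0\to A\oplus A'\xrightarrow{\ \varphi_0\ }B\oplus B'
\xrightarrow{(p_0,\,q)}E_0\to 0 .
\]
It contains the exact sequence for $H_0$ as a subcomplex, and the quotient is
the exact sequence for $Q_0$. Hence it is exact, and $\varphi_0$ is good.

Since $V$ is irreducible, some $\varphi\in V$ satisfies all three conditions.
Its entry $\beta$ is injective, so the snake lemma gives an exact sequence
\[
0\to\coker(\alpha)\to\coker(\varphi)\to\coker(\beta)\to 0
\]
of semistable vector bundles. By additivity, the outer terms have the ranks
and degrees of $H_1$ and $Q_1$, as required.
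\end{proof}

\section{Subbundles of maximal degree; proof of Theorem \ref{max}}

\begin{proof}[Proof of Theorem \ref{max}]
We argue by induction on $n$. For $n=1$ take $L$ itself.

Let $n\ge 2$. Multiplication by $d$ on $\mathbb Z/n\mathbb Z$ either has a
nonzero kernel or is bijective, so it sends some nonzero class to $0$ or to
$1$. Thus there are integers $n_1,d_1$ with
\[
0<n_1<n,\qquad \varepsilon:=dn_1-nd_1\in\{0,1\}.
\]
Put $n_2=n-n_1$ and $d_2=d-d_1$. Then $dn_2-nd_2=-\varepsilon$ and
$n_1d_2-n_2d_1=\varepsilon$. Write $L=L_1\otimes L_2$ with $\deg(L_i)=d_i$,
and let $E_i$ be a bundle given by the inductive hypothesis for $(n_i,L_i)$.
Choose an extension
\begin{equation}\label{step}
0\to E_1\to E\to E_2\to 0
\end{equation}
which is split if $\varepsilon=0$ and nonsplit if $\varepsilon=1$. This is
possible because, when $\varepsilon=1$, Riemann--Roch gives
\[
\dim\Ext^1(E_2,E_1)\ge-\chi(E_2^*\otimes E_1)=1+n_1n_2(g-1)>0 .
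\]
(This is the only use of the assumption $g\ge 1$.) The bundle $E$ has rank $n$
and determinant $L$.

For a coherent sheaf $F$ define the integers
\[
\delta(F)=d\rk(F)-n\deg(F),\qquad \delta_i(F)=d_i\rk(F)-n_i\deg(F).
\]
They satisfy
\[
n_1\delta(F)=n\delta_1(F)+\varepsilon\rk(F),\qquad
n_2\delta(F)=n\delta_2(F)-\varepsilon\rk(F).
\]
For a subsheaf $F\subset E$, let $F_1=F\cap E_1$ and let $F_2$ be the image of
$F$ in $E_2$. Since $\delta(F)=\delta(F_1)+\delta(F_2)$, we get
\begin{equation}\label{key}
\delta(F)=\frac{n}{n_1}\,\delta_1(F_1)+\frac{n}{n_2}\,\delta_2(F_2)
+\varepsilon\left(\frac{\rk(F_1)}{n_1}-\frac{\rk(F_2)}{n_2}\right).
\end{equation}
The first two terms on the right are nonnegative, because $E_1$ and $E_2$ are
semistable. The third lies between $-1$ and $1$. Both required properties of
$E$ follow from this formula.

\medskip\noindent
i) \emph{Semistability.} We must show that $\delta(F)\ge 0$ for every subsheaf
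$F\subset E$. If not, then $\delta(F)\le -1$ for some $F$. In \eqref{key} the
first two terms must then vanish, and the third must equal $-1$. This means
that
\[
\varepsilon=1,\qquad \rk(F_1)=0,\qquad \rk(F_2)=n_2,\qquad \deg(F_2)=d_2 .
\]
Hence $F_1=0$ and $F_2=E_2$. So $F$ maps isomorphically onto $E_2$ and splits
\eqref{step}, contrary to our choice for $\varepsilon=1$.

\medskip\noindent
ii) \emph{Subbundles.} Let $1\le r\le n$. If $r\le n_1$, let $F$ be a
subbundle of $E_1$ of rank $r$ and degree $\lfloor rd_1/n_1\rfloor$, and put
$j=1$. If $r>n_1$, let $F$ be the inverse image in $E$ of a subbundle of $E_2$
of rank $r-n_1$ and degree $\lfloor (r-n_1)d_2/n_2\rfloor$, and put $j=2$.

In both cases $F$ is a subbundle of $E$ of rank $r$, and
$\delta_j(F_j)\le n_j-1$. For the other index $i\ne j$ we have
$\delta_i(F_i)=0$, since $F_2=0$ in the first case and $F_1=E_1$ in the
second. As $n_j<n$, part i) and \eqref{key} give
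\[
0\le\delta(F)\le\frac{n}{n_j}(n_j-1)+1=n+1-\frac{n}{n_j}<n .
\]
Thus $0\le rd-n\deg(F)<n$, that is, $\deg(F)=\lfloor rd/n\rfloor$.
\end{proof}

\end{document}
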